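\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\I}{\mathcal{I}}

\title{Pandora's Matching Problem Is PSPACE-Complete\\ and Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Pandora's matching problem, each edge of a graph has an independent
random value that can be learned at a cost. A searcher inspects edges
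adaptively and then selects a matching among the inspected ones. Singla
asked in 2018 whether finding an optimal policy is computationally hard.
The same question arises for query-commit matching, which has been
studied since 2009. We show that computing the optimal value is
PSPACE-complete for both problems, and that approximating it within some
constant factor is NP-hard even on graphs of bounded degree. Both results
hold for bipartite graphs, with two possible values per edge in the first
problem and with no weights in the second. Parts of the proofs resemble an idea that
Beyhaghi and Kleinberg used to design algorithms for nonobligatory
inspection: pair uncertain boxes with deterministic substitutes, allow
only one member of each pair to be used, and amortize the inspection
costs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In 1979, Martin Weitzman~\cite{weitzman} asked how one should search among
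alternatives whose values can be learned only by paying for them. He
pictured the alternatives as closed boxes with independent random prizes,
one of which may be kept, and he found that an index rule is optimal.
Almost four decades later, Kleinberg, Waggoner, and Weyl~\cite{kww} and
Singla~\cite{singla} showed that an index rule remains optimal when the
searcher may keep any independent set of a matroid. Costly information
therefore does not make it hard to find a maximum spanning tree.

A natural next case is bipartite matching. It is also where
many applications lie: a firm interviews a candidate for a particular
position, or a kidney exchange tests a donor against a particular patient.
In \emph{Pandora's matching problem}, the boxes are the edges of a graph.
The searcher opens boxes one at a time, pays for each, and finally selects
a matching of opened edges. She maximizes the expected value of the
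matching minus the expected payments.

A closely related problem is older. In \emph{query-commit matching},
each edge is present with a known probability. Probing an edge is free,
but an edge that is found to be present must join the matching. This is
the model of Chen, Immorlica, Karlin, Mahdian, and Rudra~\cite{cikmr}
without limits on the number of probes at a vertex.

Both problems have a large literature on approximation algorithms. Yet, to
our knowledge, nothing has ruled out solving them exactly in polynomial
time. Singla~\cite{singla} posed the hardness of Pandora's matching
problem as an open question. Fu, Li, and Liu~\cite{fll}, after proving
that search with nonobligatory inspection is NP-hard, singled out the
bipartite case as a problem for which a hardness result was still missing.
This paper resolves the question.

\subsection{Our results and techniques}
\label{sec:results}

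It helps to see first why hardness is not obvious. If the values are
deterministic, or if inspection is free, the problem is ordinary
maximum-weight matching. A reduction must therefore force the searcher to
make decisions while some relevant information is still hidden. In online
problems the arrival order does this. Here the searcher chooses the order
herself, and she would like to look at the random parts of a construction
before settling any of its choices. We address two questions.

\begin{description}
\item[Question 1] \emph{What is the complexity of computing the optimal
expected utility?}
\item[Question 2] \emph{Can it be approximated within every constant
factor in polynomial time?}
\end{description}

We answer the first by proving PSPACE-completeness
(Theorem~\ref{thm:pspace}). The answer to the second is no, unless
$\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:apx}). The second result holds
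on graphs of bounded degree, and it also applies to the best policy that
commits to a probing order in advance. Both theorems hold for unweighted
bipartite query-commit matching, and hence for its generalizations with
weights or with limits on probes. They also rule out efficient
implementations of optimal and nearly optimal policies, under the
corresponding assumptions about randomized algorithms
(Corollary~\ref{cor:policy}). The constant in Theorem~\ref{thm:apx} is
very close to $1$, and the gap in Theorem~\ref{thm:pspace} is only inverse
polynomial. We do not determine the best achievable approximation factor.

Parts of our reduction resemble the treatment of nonobligatory inspection by
Beyhaghi and Kleinberg~\cite{bk}. They pair each box with a deterministic
``doppelganger'', permit only one member of each pair to be opened, and
remove the inspection costs by the amortization of~\cite{kww}. What
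remains is a choice of one member from each pair, and they prove that
a constant fraction of the optimum survives if these choices are made in
advance. In their work, the rule about pairs is an extra constraint. We
show that a matching constraint can enforce such rules by itself, and we
use this to build hard instances. There are three steps.

\begin{enumerate}
\item \emph{Amortization.} For suitable two-point distributions, Pandora's
matching problem is exactly equivalent to unweighted query-commit
matching.

\item \emph{Pairs and commitment.} With weights on the vertices of one
side, we represent a Boolean choice by a pair of twin vertices. A heavy
``guard'' vertex takes one twin and leaves the other. The guard runs a
small risk of failing with both, so we give it backup edges to other
vertices. An optimal policy keeps lighter vertices away from these backups
until the guard has acted. Backup edges can thus force a policy to commit
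to a choice before it sees any specified random outcomes.

\item \emph{Doppelgangers.} To remove the weights, we give each weighted
vertex a deterministic edge that substitutes for its uncertain ones.
Matching the vertex through an uncertain edge then earns nothing directly.
It only releases the other end of the deterministic edge, where we place
a small reward proportional to the desired weight. A second layer of
deterministic edges makes it unprofitable to claim this reward early.
\end{enumerate}

\subsection{Related Work}

The amortization of inspection costs and the greedy
$\frac12$-approximation for Pandora's matching problem come
from~\cite{kww,singla}. Singla~\cite{singla} also observed that optional
inspection can be modeled with two copies of each box, the device on
which~\cite{bk} builds. Selecting a single box under nonobligatory
inspection is NP-hard~\cite{fll} but has a polynomial-time approximation
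scheme~\cite{bc,fll}. Theorem~\ref{thm:apx} shows that matching has no
such scheme, even though inspection is obligatory.

Following~\cite{cikmr}, matching with commitment was studied by Bansal et
al.~\cite{bglmnr}, Molinaro and Ravi~\cite{mr}, and Costello, Tetali, and
Tripathi~\cite{ctt}, among others. Gamlath, Kale, and Svensson~\cite{gks}
obtained a $(1-\frac1e)$-approximation for weighted bipartite graphs in
both the query-commit model and Pandora's model. Huang, Sun, Wu, and
Zhao~\cite{hswz} achieve $0.659$ in the query-commit model. Chawla,
Christou, and Dang~\cite{ccd} give a general way to transfer such
guarantees to costly inspection. These three papers compare a policy with
a benchmark that knows every outcome. Impossibility results for that
benchmark, such as the one in~\cite{ctt}, are information-theoretic and do
not bear on the complexity of the optimal policy.

The closest hardness result is due to Papadimitriou, Pollner, Saberi, and
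Wajc~\cite{ppsw}. They show that the optimal policy for \emph{online}
stochastic weighted matching is PSPACE-hard to approximate, by reduction
from stochastic satisfiability~\cite{pap,cfls}. We borrow their encoding
of a formula, in which literals are vertices and each clause is a vertex
that becomes available with small probability. Their model prescribes the
order in which vertices arrive. The new parts of our reduction impose an
order on a policy that is free to ignore it, and then dispense with
weights.

\section{Preliminaries}
\label{sec:prelim}

This section defines the two matching problems, relates them by
amortization, and states the hardness results from which we reduce.

\subsection{Model}

An instance of Pandora's matching problem is a graph with edge set $E$.
Each edge $e$ has a cost $c_e\ge0$ and an independent value $v_e\ge0$,
whose finitely supported distribution is listed explicitly. All numbers
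are rational. A policy opens edges adaptively, learns the value of each
edge it opens, and then selects a matching $M$ of opened edges. Its
utility is
\[
  \sum_{e\in M} v_e-\sum_{e\text{ opened}} c_e .
\]

In a query-commit instance, edge $e$ has weight $w_e>0$ and is
\emph{present} independently with probability $p_e\in(0,1]$. An edge is
\emph{live} if it has not been probed and both its endpoints are
unmatched. An edge that stops being live never becomes live again. A
policy may probe any live edge. If the edge is present, it joins the
matching and earns $w_e$. An instance is \emph{unweighted} if all weights
are $1$. A bipartite instance is \emph{left-weighted} if each left vertex
$u$ has a weight $w_u$ that is shared by all its edges.

In both problems, the \emph{value} of a policy is its expected utility,
and $\OPT$ denotes the largest value of any policy. Randomization does not
increase $\OPT$. In the query-commit problem, the optimal continuation
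value depends only on the set $L$ of live edges. It is monotone in $L$,
because a policy can ignore edges. We have $\OPT(\emptyset)=0$ and
\begin{equation}\label{eq:bellman}
  \OPT(L)=\max_{e\in L}\Big\{p_e\big(w_e+\OPT(L_e)\big)
      +(1-p_e)\OPT(L\setminus\{e\})\Big\},
\end{equation}
where $L_e$ consists of the edges of $L$ that share no endpoint with $e$.
By an \emph{optimal policy} for a query-commit instance we mean one that
always probes a maximizer in~\eqref{eq:bellman}, with ties broken
deterministically, until no edge is live. A policy is \emph{committing} if
it fixes a list of edges in advance and probes each one that is live when
its turn comes.

The routine proof of the next lemma is in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lm:member}
In both problems, $\OPT$ can be computed in polynomial space.
\end{lemma}

\subsection{Amortizing the Inspection Costs}

\begin{definition}[Associated Box Problem]
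Given an unweighted query-commit instance $G$, let $\I(G)$ be the instance
of Pandora's matching problem on the same graph in which $c_e=p_e$, and
$v_e$ equals $2$ with probability $p_e$ and $0$ otherwise.
\end{definition}

Every box of $\I(G)$ has Weitzman index $1$, since $\E[(v_e-1)^+]=c_e$.
Its amortized value $\min\{v_e,1\}$, in the sense of~\cite{kww}, is the
indicator that the edge is present. We need to know in addition that a
policy gains nothing from the freedom to discard a present edge.

\begin{lemma}\label{lm:amort}
Every policy for $G$ is a policy for $\I(G)$ with the same value, and
$\OPT(\I(G))=\OPT(G)$.
\end{lemma}
\begin{proof}
Fix a policy for $\I(G)$. Let $P$ be the set of opened edges of value $2$.
We may assume that the selected matching $M$ is contained in $P$. The
decision to open $e$ is independent of $v_e$, so the expected payment for
$e$ is $p_e\,\Prob(e\text{ is opened})=\Prob(e\in P)$. The value of the
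policy is therefore
\begin{equation}\label{eq:amort}
  \E\big[2|M|-|P|\big]=\E\big[|M|-|P\setminus M|\big].
\end{equation}
A policy for $G$ has $M=P$, which proves the first assertion.

Conversely, simulate any policy for $\I(G)$ in $G$. When it opens an edge
$e$, probe $e$ if it is live, and otherwise draw the outcome from a
private coin of bias $p_e$. The simulated policy sees the correct
distribution of outcomes, and the matching $M'$ that we obtain is maximal
in $P$. Each edge of $M\setminus M'$ thus meets an edge of
$M'\setminus M$, and each edge of $M'\setminus M$ meets at most two edges
of $M$. Hence
\[
  |M|-|M'|=|M\setminus M'|-|M'\setminus M|
  \le|M'\setminus M|\le|P\setminus M| .
\]
By~\eqref{eq:amort}, $\E|M'|$ is at least the value of the simulated
policy.
\end{proof}

\subsection{Stochastic Satisfiability}

A \emph{game} $\Phi$ consists of an ordered list of $n$ Boolean variables
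and a list of $m$ clauses, possibly with repetitions. Each variable is
either \emph{chosen} or \emph{random}. The variables are set in order. A
random variable is set by a fair coin, and a chosen variable is set by a
player who sees all earlier values. Let $\val(\Phi)$ be the largest
expected number of satisfied clauses that the player can achieve. We write
$n_c$ and $n_r$ for the numbers of chosen and random variables.

A game is in \emph{normal form} if every clause has at most three
literals, every literal lies in at most five clauses, every variable
occurs in some clause, and no random variable occurs negated. In
particular, $n\le3m$.

The following lemma is a standard consequence of
$\mathrm{IP}=\mathrm{PSPACE}$~\cite{shamir}. Similar normal forms appear
in~\cite{cfls,ppsw}. We derive it in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lm:ssat}
For games in normal form, it is PSPACE-hard to distinguish
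$\val(\Phi)=m-\frac{n_r}2$ from $\val(\Phi)\le m-\frac{n_r}2-\frac12$.
\end{lemma}

Without random variables we have the bounded-occurrence form of the PCP
theorem.

\begin{lemma}[\cite{feige}]\label{lm:pcp}
There is a constant $\eps_0>0$ such that, for games in normal form with no
random variables, it is NP-hard to distinguish $\val(\Phi)=m$ from
$\val(\Phi)\le(1-\eps_0)m$.
\end{lemma}

\section{PSPACE-Completeness}
\label{sec:pspace}

In this section we determine the complexity of the optimal value.

\begin{theorem}\label{thm:pspace}
For Pandora's matching problem and for query-commit matching, it is
PSPACE-complete to decide whether $\OPT$ is at least a given rational
number. Hardness holds for unweighted bipartite query-commit instances $G$
and for their associated box problems $\I(G)$. For some constant $c$, it
is PSPACE-hard even to compute $\OPT$ on these instances within additive
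error $|E|^{-c}$.
\end{theorem}

We first encode a game as a left-weighted instance and then remove the
weights. The errors are bounded clause by clause and vertex by vertex, so
that the same construction can be used in Section~\ref{sec:apx}.

\subsection*{Encoding a Game}

Fix a game $\Phi$ in normal form and a parameter $\rho$ such that $1/\rho$
is an integer at least $2$. Let $D=10$ if $\Phi$ has no random variables,
and $D=n+10$ otherwise. Put
\[
  \delta=\frac{\rho^2}{33D^4},\qquad W=\frac{9D^2}{\delta^2}.
\]

\begin{definition}[Associated Matching Problem]\label{df:H}
The left-weighted instance $H$ has the following right vertices: two
\emph{twins} $a_x$ and $a_{\neg x}$ for each chosen variable $x$, and a
\emph{slot} $r_j$ for each $j$ that is a random variable or a clause. Its
left vertices and edges are as follows.
\begin{enumerate}
\item Each chosen variable $x$ has a \emph{guard} $g_x$ of weight $W$. The
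guard has \emph{main edges} of probability $1-\delta$ to $a_x$ and
$a_{\neg x}$. It has \emph{backup edges} of probability $1/D$ to $r_y$ for
every random variable $y$ that comes after $x$, and to $r_C$ for every
clause $C$ that contains $x$ or $\neg x$.

\item Each slot $r_j$ has a \emph{sampler} $h_j$ of weight $2D$, whose
only edge is $h_jr_j$. This edge has probability $\frac12$ if $j$ is a
variable and $1-\rho$ if $j$ is a clause.

\item There is a \emph{literal vertex} $b_\ell$ of weight $1$ for each
literal $\ell$ of a chosen variable and for each positive literal of a
random variable. Its \emph{home} is $a_\ell$ in the first case, and $r_y$
if $\ell$ is the random variable $y$. It has edges of probability
$1-\delta$ to its home and to $r_C$ for every clause $C$ that contains
$\ell$.
\end{enumerate}
\end{definition}

No vertex meets more than $D$ backup edges. The intended meaning is that a
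literal is true when its home is taken by a guard or a sampler. A false
literal is matched to its home, while a true literal can earn its weight
only from a clause slot that the sampler has missed.

Imagine that the presence of every edge is drawn in advance. Let $s_j$ be
the indicator that $h_jr_j$ is present, and define the efficiently
computable number
\[
  Z=W\sum_{x\text{ chosen}}\Prob(g_x\text{ has a present edge})
    +2D\sum_j\E s_j+n_c+\frac{n_r}{2}.
\]
We will show that $\OPT(H)$ is close to $Z+\rho\val(\Phi)$. The next lemma
controls the order of the probes.

\begin{lemma}\label{lm:priority}
In a left-weighted instance, let $u$ and $g$ be distinct left vertices
with a common neighbor $r$, and suppose that
\[
  w_u<w_g\cdot\Prob(gr\text{ is the only present edge at }g).
\]
Then an optimal policy never probes $ur$ while $gr$ is live.
\end{lemma}
\begin{proof}
Let $L$ be a set of live edges containing both $e=ur$ and $gr$. One policy
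for $L$ runs an optimal policy on $L_e$ and then probes $gr$ if $g$ is
still unmatched. This is allowed because no edge of $L_e$ meets $r$. The
last step earns $w_g$ whenever $gr$ is present and all edges of $L_e$ at
$g$ are absent. By the hypothesis, $\OPT(L)>\OPT(L_e)+w_u$. Also
$\OPT(L)\ge\OPT(L\setminus\{e\})$. Since $p_e>0$, the edge $e$ does not
attain the maximum in~\eqref{eq:bellman}.
\end{proof}

In $H$, any given edge at a guard is its only present edge with
probability at least
$\frac{\delta^2}{D}(1-\frac1D)^D\ge\frac{\delta^2}{4D}$, and
$W\cdot\frac{\delta^2}{4D}>2D$. The edge of a sampler is present with
probability at least $\frac12$, and $2D\cdot\frac12>1$. An optimal policy
for $H$ therefore obeys two rules.
\begin{description}
\item[(R1)] While a right vertex has a live edge to a guard, none of its
edges to samplers or literal vertices is probed.
\item[(R2)] While $h_jr_j$ is live, no edge from $r_j$ to a literal vertex
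is probed.
\end{description}

\begin{lemma}\label{lm:upper}
$\OPT(H)\le Z+\rho\val(\Phi)+\delta n$.
\end{lemma}
\begin{proof}
Fix an optimal policy. We first read off a play of the game from each run.

Set a random variable $y$ to true if $s_y=1$. For a chosen variable $x$,
consider the first probe of an edge at $g_x$. There is such a probe,
because by (R1) the main edges of $g_x$ remain live until it occurs. If
this probe is the main edge $g_xa_\ell$, set $x$ so that $\ell$ is true.
If it is a backup edge, set $x$ to true.

Suppose that the slot $r_j$ is adjacent to $g_x$. Before the first probe
at $g_x$, the edge $g_xr_j$ is live for as long as $r_j$ is unmatched. By
(R1), the edge $h_jr_j$ is not probed during this period. Hence the value
of $x$, viewed as a function of all edge outcomes, does not depend on
$s_j$. This has two consequences. First, once the outcomes other than the
bits $s_y$ are fixed, each chosen variable is a function of the random
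variables that precede it. This is a legal strategy in the game, so the
expected number of satisfied clauses is at most $\val(\Phi)$. Second,
whether a clause $C$ is satisfied does not depend on $s_C$. Together these
give
\begin{equation}\label{eq:clauses}
  \sum_C\Prob(C\text{ is satisfied and }s_C=0)
  =\rho\sum_C\Prob(C\text{ is satisfied})\le\rho\val(\Phi).
\end{equation}

Let $B$ be the number of backup edges probed. We bound the contribution of
each kind of left vertex.

\emph{Guards.} A guard can be matched only if it has a present edge. The
guards thus contribute at most the first term of $Z$.

\emph{Samplers.} When a backup edge $g_xr_j$ is probed, it has been live
since the start, so $h_jr_j$ is unprobed by (R1). Conditional on the
history, both edges are present with probability at least $\frac1{2D}$. In
that event the guard takes $r_j$, and $h_j$ stays unmatched although
$s_j=1$. This happens at most once for each $j$. The expected number of
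matched samplers is therefore at most $\sum_j\E s_j-\frac{\E B}{2D}$, and
they contribute at most $2D\sum_j\E s_j-\E B$.

\emph{Literal vertices.} The expected number of literal vertices whose
literal is false is $n_c+\frac{n_r}2$. We count all of them as matched. By
(R2), a literal vertex can be matched to a slot $r_j$ only after $h_jr_j$
has been found absent. So if $\ell$ is true and $b_\ell$ is matched, there
are only two possibilities.

The first is that $b_\ell$ is matched to $r_C$ for a satisfied clause $C$
with $s_C=0$. These matches are counted by~\eqref{eq:clauses}. The second
is that $\ell$ belongs to a chosen variable $x$ and $b_\ell$ is matched to
$a_\ell$. Then the first probe at $g_x$ was either an absent main edge or
a backup edge. The expected number of such variables is at most
$\delta n+\E B$. In total, the literal vertices contribute at most
\[
  n_c+\frac{n_r}2+\rho\val(\Phi)+\delta n+\E B .
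\]
Adding the three bounds cancels $\E B$ and proves the lemma.
\end{proof}

\begin{lemma}\label{lm:lower}
Some policy for $H$ has value at least $Z+\rho\val(\Phi)-5\rho^2m$. If
$\Phi$ has no random variables, this policy is committing.
\end{lemma}
\begin{proof}
Fix an optimal deterministic strategy for the game. The policy has three
phases, and it skips any edge that is not live when its turn comes.
\begin{enumerate}
\item Process the variables in order. For a chosen variable $x$, let
$\ell$ be the literal that the strategy makes true. Probe $g_xa_\ell$,
then the other main edge of $g_x$, and then its backup edges. For a random
variable $y$, probe $h_yr_y$ and report $y=s_y$ to the strategy. If this
edge is not live, report a private fair coin instead.
\item Probe $h_Cr_C$ for every clause $C$.
\item For each literal vertex whose literal is false, probe the edge to
its home. For each satisfied clause $C$, probe $b_{\ell(C)}r_C$, where
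$\ell(C)$ is the first true literal of $C$.
\end{enumerate}
Without random variables, this is a fixed list of edges. In the analysis
we may identify a private coin for $y$ with $s_y$, since $h_yr_y$ is then
never probed. The assignment is thus a function of the bits $s_y$ alone,
and it satisfies $\val(\Phi)$ clauses in expectation.

\emph{Guards.} When the turn of $g_x$ comes, both its twins are unmatched.
A slot adjacent to $g_x$ can have been taken only by another guard whose
two main edges are absent. At most $D^2$ other guards share a slot with
$g_x$. So $g_x$ has a present edge but stays unmatched with probability at
most $\delta^2\cdot D^2\delta^2$. The guards fall short of the first term
of $Z$ by at most $WD^2\delta^4n=9D^4\delta^2n$.

\emph{Samplers.} A sampler with a present edge is matched unless a guard
takes its slot. The expected number of guards that take a slot is at most
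$\delta^2n$. The samplers fall short of the second term of $Z$ by at most
$2D\delta^2n$.

\emph{Literal vertices.} Let $M^*$ contain the home edges of the false
literal vertices. Add to it the edge $b_{\ell(C)}r_C$ for each satisfied
clause $C$ such that $s_C=0$ and $s_{C'}=1$ for all other clauses $C'$
containing $\ell(C)$. Then $M^*$ is a matching with at most $n+m$ edges,
and it is determined by the bits $s_j$. There are at most four clauses
$C'$ for each $C$, so
\[
  \E|M^*|\ge n_c+\frac{n_r}2+\rho(1-4\rho)\val(\Phi)
  \ge n_c+\frac{n_r}2+\rho\val(\Phi)-4\rho^2m .
\]
Every slot with $s_j=1$ is matched before the third phase. It follows that
an edge of $M^*$ joins the matching unless it is absent or a guard has
taken its right endpoint. Absent edges account for at most $\delta(n+m)$
losses in expectation. A guard causes at most one loss, and only if its
first probe failed. Guards thus account for at most $\delta n$ losses in
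expectation.

Since $n\le3m$ and $33D^4\delta=\rho^2$, the total shortfall from
$Z+\rho\val(\Phi)$ is at most
\[
  11D^4\delta^2n+\delta(2n+m)+4\rho^2m\le8\delta m+4\rho^2m\le5\rho^2m .
  \qedhere
\]
\end{proof}

\subsection*{Removing the Weights}

The next construction applies to any left-weighted instance $H$, with set
of left vertices $U$, that has the following two properties. All weights
are at most $W$, where $W\ge1$. Each left vertex has no present edge with
probability at least $\gamma>0$. Given an accuracy parameter
$\xi\in(0,1)$, put
\[
  K=\Big\lceil\frac{W}{\gamma\xi}\Big\rceil,\qquad
  q=\frac{\xi}{KW^2},\qquad
  \lambda=qK\gamma=\frac{\xi\gamma}{W^2}.
\]

\begin{definition}[Doppelganger Instance]\label{df:G}
The unweighted bipartite instance $G$ contains all vertices and edges of
$H$, with the same probabilities. For each $u\in U$ it also contains a
private gadget, with right vertices $u',z'_1,\dots,z'_K$, left vertices
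$t,z_1,\dots,z_K$, and the following edges:
\begin{enumerate}
\item the \emph{doppelganger edges} $uu'$ and $z_kz'_k$, for
$1\le k\le K$, with probability $1$;
\item the edges $z_ku'$, for $1\le k\le K$, with probability $qw_u$;
\item the edges $tz'_k$, for $1\le k\le K$, with probability $\gamma$.
\end{enumerate}
\end{definition}

The doppelganger edges guarantee $K+1$ matches per gadget. To do better, a
policy must match $u$ inside $H$, and must also match both $z_ku'$ and
$tz'_k$ for some $k$. It could try to explore the gadget before deciding
what to do with $u$. But probing $z_ku'$ first risks stranding $u$, and
matching $t$ first ties it to one of its $K$ options. The following lemma
shows that neither helps by much.

\begin{lemma}\label{lm:doppel}
We have
\[
  \OPT(G)\le(K+1)|U|+\lambda\big(\OPT(H)+\xi|U|\big).
\]
Conversely, a policy of value $V$ for $H$ extends to a policy for $G$ of
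value at least $(K+1)|U|+\lambda(V-\xi|U|)$. The extension of a committing
policy is committing.
\end{lemma}
\begin{proof}
Let $N_u$ be the number of matched edges that meet $u$ or lie in its
gadget, so that the matching has size $\sum_uN_u$. Let $A_u$ be the event
that $u$ is matched by an edge of $H$.

We begin with the converse. Run the given policy on $H$. Then, in each
gadget, go through the following list and probe the edges that are live:
first $uu'$, then all edges $z_ku'$, then all edges $z_kz'_k$, and last
all edges $tz'_k$. This always gives $N_u\ge K+1$. It gives $N_u=K+2$ if
$A_u$ occurs, some edge $z_ku'$ is present, and $tz'_k$ is present for the
first such $k$. Therefore
\begin{align*}
  \E N_u-(K+1)
  &\ge\Prob(A_u)\,\gamma\big(1-(1-qw_u)^K\big)\\
  &\ge\Prob(A_u)\,\gamma Kqw_u(1-Kqw_u)
  \;\ge\;\lambda\big(w_u\Prob(A_u)-\xi\big),
\end{align*}
where the last step uses $Kqw_u^2\le\xi$. Summing over $u$ proves the
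converse.

For the upper bound, fix an optimal policy for $G$ and a vertex $u\in U$.
Let $X_k$ be the event that $z_ku'$ is matched, and $Y_k$ the event that
$tz'_k$ is matched. The events $X_k$ are disjoint. We claim that
\begin{equation}\label{eq:count}
  N_u\le K+1+\sum_{k=1}^K\ind{X_k}\big(\ind{A_u}+\ind{Y_k}-1\big).
\end{equation}
If no $X_k$ occurs, every edge counted by $N_u$ meets one of
$u,z'_1,\dots,z'_K$, so $N_u\le K+1$. If $X_k$ occurs, then $uu'$ and
$z_kz'_k$ are unavailable. In that case $N_u$ counts $z_ku'$, at most
$K-1$ edges at the vertices $z'_i$ with $i\ne k$, and
$\ind{A_u}+\ind{Y_k}$ further edges. This proves~\eqref{eq:count}.

Consider a history at which the policy probes $z_ku'$. The probe succeeds
with probability $qw_u$. Conditional on the history and on success, we
bound the expectation of $\ind{A_u}+\ind{Y_k}-1$ in three cases.
\begin{enumerate}
\item The edge $tz'_k$ is already matched. The expectation is at most $1$.
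Since $t$ has at most one partner, a run contains at most one probe of
this kind.
\item The edge $tz'_k$ is not yet matched, and $A_u$ has already occurred.
Now $Y_k$ requires $tz'_k$ to be still unprobed and to be present, so the
expectation is at most $\gamma$. A run contains at most $K\ind{A_u}$
probes of this kind.
\item The edge $tz'_k$ is not yet matched, and $A_u$ has not yet occurred.
Again $Y_k$ has conditional probability at most $\gamma$. The event $A_u$
requires one of the unprobed edges of $H$ at $u$ to be present, which has
conditional probability at most $1-\gamma$. The expectation is at
most~$0$.
\end{enumerate}
Taking expectations in~\eqref{eq:count} gives
\[
  \E N_u\le K+1+qw_u\big(1+\gamma K\,\Prob(A_u)\big)
  \le K+1+\lambda\big(w_u\Prob(A_u)+\xi\big),
\]
because $qW=\lambda W/(K\gamma)\le\lambda\xi$.

Finally, the policy can be run on $H$ by drawing the outcomes of gadget
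edges from private coins. An edge of $H$ that is live in the simulated
instance $G$ is also live in $H$, so all its probes are legal. Hence
$\sum_uw_u\Prob(A_u)\le\OPT(H)$, and the upper bound follows.
\end{proof}

\subsection*{Combining the Reductions}

\begin{corollary}\label{cor:reduction}
Given $\Phi$ and $\rho$, one can compute, in time polynomial in $m$ and
$1/\rho$, an unweighted bipartite instance $G$ and positive rationals
$\alpha,\beta$ such that
\begin{equation}\label{eq:main}
  \big|\OPT(G)-\alpha-\beta\val(\Phi)\big|\le10\beta\rho m .
\end{equation}
The maximum degree of $G$ and the numbers $1/\beta$ and $\alpha/m$ are
bounded by a fixed polynomial in $D/\rho$, and $\beta\le1$. If $\Phi$ has
no random variables, some committing policy for $G$ has value at least
$\alpha+\beta\val(\Phi)-10\beta\rho m$.
\end{corollary}
\begin{proof}
Consider the instance $H$ of Definition~\ref{df:H}. Its largest weight is
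$W$, and it has $|U|\le3n+m\le10m$ left vertices. The probability of
having no present edge is at least $\delta^2/4$ for a guard, at least
$\rho$ for a sampler, and at least $\delta^6$ for a literal vertex. We may
therefore apply Definition~\ref{df:G} with $\gamma=\delta^6$ and
$\xi=\rho^2/2$. Put
\[
  \alpha=(K+1)|U|+\lambda Z,\qquad\beta=\lambda\rho .
\]
By Lemmas~\ref{lm:upper} and~\ref{lm:lower}, $\OPT(H)$ is within
$5\rho^2m$ of $Z+\rho\val(\Phi)$. Since $\xi|U|\le5\rho^2m$,
Lemma~\ref{lm:doppel} gives~\eqref{eq:main}. The claim about committing
policies follows in the same way from Lemmas~\ref{lm:lower}
and~\ref{lm:doppel}. The size bounds hold because $W$, $K$, and
$1/\lambda$ are bounded by polynomials in $D/\rho$, the degrees in $H$ are
at most $D+2$, and $Z\le W|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Membership in PSPACE is Lemma~\ref{lm:member}. For hardness, take a game
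from Lemma~\ref{lm:ssat} and apply Corollary~\ref{cor:reduction} with
$\rho=\frac1{80m}$. The error in~\eqref{eq:main} is then $\beta/8$. Let
\[
  \theta=\alpha+\beta\Big(m-\frac{n_r}2\Big)-\frac\beta8 .
\]
In the first case of Lemma~\ref{lm:ssat} we have $\OPT(G)\ge\theta$, and
in the second we have $\OPT(G)\le\theta-\beta/4$. Here $1/\beta$ is
bounded by a polynomial in $m$, and $G$ has at least $m$ edges.
Lemma~\ref{lm:amort} transfers these conclusions to $\I(G)$.
\end{proof}

\section{Hardness of $1-\eps$ Approximation}
\label{sec:apx}

In a general game, each guard needs a backup edge for every later random
variable, and the gap shrinks as the game grows. Without random variables,
a guard needs backup edges only for the clauses of its own variable, and
all parameters of the construction can be constants.

\begin{theorem}\label{thm:apx}
There are constants $\eps>0$ and $\Delta$ for which the following holds.
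Given an unweighted bipartite query-commit instance $G$ of maximum degree
at most $\Delta$ and a rational $\theta>0$, it is NP-hard to distinguish
between these cases:
\begin{enumerate}
\item some committing policy has value at least $\theta$;
\item every adaptive policy has value at most $(1-2\eps)\theta$.
\end{enumerate}
The same holds for the box problem $\I(G)$. In particular, for both
problems it is NP-hard to approximate $\OPT$, or the value of the best
committing policy, within a factor $1-\eps$.
\end{theorem}
\begin{proof}
Take a game from Lemma~\ref{lm:pcp}, so that $D=10$. Apply
Corollary~\ref{cor:reduction} with $\rho=1/\lceil40/\eps_0\rceil$. The
error in~\eqref{eq:main} is at most $\beta\eps_0m/4$. The maximum degree
of $G$ and the numbers $1/\beta$ and $\alpha/m$ are bounded by absolute
constants. Let
\[
  \theta=\alpha+\beta m-\frac{\beta\eps_0m}{4}.
\]
If $\val(\Phi)=m$, some committing policy has value at least $\theta$. If
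$\val(\Phi)\le(1-\eps_0)m$, then
\[
  \OPT(G)\le\alpha+\beta(1-\eps_0)m+\frac{\beta\eps_0m}{4}
  =\theta-\frac{\beta\eps_0m}{2}.
\]
Since $\theta\le\alpha+m=O(m)$, the right side is at most
$(1-2\eps)\theta$ for a constant $\eps>0$. The statement for $\I(G)$
follows from Lemma~\ref{lm:amort}.
\end{proof}

Our theorems concern the optimal value, but they also limit algorithms
that only carry out a policy. Call an algorithm an \emph{efficient policy}
if, given an instance and the history so far, it outputs the next
operation in time polynomial in the size of the instance. It may be
randomized.

\begin{corollary}\label{cor:policy}
Consider Pandora's matching problem or unweighted query-commit matching,
on bipartite graphs. If an efficient policy always has value $\OPT$, then
$\mathrm{PSPACE}=\mathrm{BPP}$. If an efficient policy always has value at
least $(1-\eps)\OPT$, with $\eps$ as in Theorem~\ref{thm:apx}, then
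$\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}
\begin{proof}
On $G$ and on $\I(G)$, the utility of any run lies in $[-|E|,2|E|]$. By
Hoeffding's inequality, polynomially many simulated runs estimate the
value of the policy within any prescribed inverse polynomial error, with
probability at least $2/3$. Under the first hypothesis, this separates the
two cases in the proof of Theorem~\ref{thm:pspace}. Under the second, the
value of the policy is at least $(1-\eps)\theta$ in the first case of
Theorem~\ref{thm:apx} and at most $(1-2\eps)\theta$ in the second. Since
$\theta\ge\alpha\ge1$ in our construction, the estimate separates these
cases as well.
\end{proof}

\appendix
\section{Omitted Proofs from the Preliminaries}
\label{sec:omitted}

\begin{lemma}[Lemma~\ref{lm:member} restated]
In both problems, $\OPT$ can be computed in polynomial space.
\end{lemma}
\begin{proof}
For query-commit matching, evaluate~\eqref{eq:bellman} depth first. For
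Pandora's matching problem, use the analogous recursion on histories. The
value of a history is the best of the following options: stop with a
maximum-value matching of opened edges, or pay $c_e$ for an unopened edge
$e$ and receive the expected value of the extended history.

Both recursions have depth at most $|E|$. Let $Q$ be the product of all
denominators in the input. Each value is a sum of terms, and each term is
a weight, value, or cost multiplied by at most one probability per edge.
Each value is therefore an integer multiple of $1/Q$. Its magnitude is at
most the sum of all weights, values, and costs in the input, so it has
polynomially many bits.
\end{proof}

\begin{lemma}[Lemma~\ref{lm:ssat} restated]
For games in normal form, it is PSPACE-hard to distinguish
$\val(\Phi)=m-\frac{n_r}2$ from $\val(\Phi)\le m-\frac{n_r}2-\frac12$.
\end{lemma}
\begin{proof}
Every language in PSPACE has a public-coin interactive proof with perfect
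completeness and soundness error at most $\frac12$~\cite{shamir}. Regard
the prover's bits as chosen variables and the verifier's coins as random
variables, in the order in which they are sent. Express the verifier's
final test as a 3-CNF formula $\varphi$, with auxiliary variables that are
chosen last. On a yes-instance, the player can satisfy $\varphi$ with
probability $1$. On a no-instance, no strategy satisfies it with
probability more than $\frac12$. Delete the variables that do not occur in
$\varphi$.

For each variable $v$ with $d$ occurrences, append new chosen variables
$v_1,\dots,v_d$ to the end of the order, and replace the $i$th occurrence
of $v$ by $v_i$. Add the clauses $v_i\vee\neg v_{i+1}$ and
$\neg v_i\vee v_{i+1}$ for $1\le i<d$. If $v$ is chosen, also add
$v\vee\neg v_1$ and $\neg v\vee v_1$. If $v$ is random, add two copies of
$v\vee\neg v_1$ and one copy of the unit clause $v_1$. The number of these
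last three clauses that fail is
\[
  \ind{v\text{ is false}}+\ind{v_1\ne v}.
\]
Each literal now lies in at most four clauses, and no random variable is
negated. The resulting game $\Phi$ is in normal form.

In any play, the number of failed clauses is at least the number of false
random variables. Equality holds exactly when every copy agrees with its
original and the original variables satisfy $\varphi$. The expected number
of false random variables is $n_r/2$. Hence $\val(\Phi)=m-\frac{n_r}2$ on
a yes-instance, and $\val(\Phi)\le m-\frac{n_r}2-\frac12$ on a
no-instance.
\end{proof}

\end{document}
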